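\documentclass[12pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\fee}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\hK}{hyperK\"ahler }
\newcommand{\kahler}{K\"ahler }

\begin{document}

\title{Aholomorphic maps from K3--surfaces and K\"ahler classes of the target.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

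\begin{abstract}
Solutions of the Cauchy--Riemann--Fueter equation on a closed \hK manifold are shown to be antiholomorphic whenever the three \kahler classes of the target are collinear. The converse is proved for toric \hK manifolds, K3--surfaces, ALE spaces and ALF spaces not of type $D_2$: if the classes are not collinear, a solution on a K3--surface is constructed which is holomorphic for no pair of complex structures. For type $D_2$ the converse is shown to be false.
\end{abstract}

\section{Introduction.}

Anselmi and Fr\'e~\cite{AF} extended Fueter's equation to maps $u$ between \hK manifolds $(X,J_1,J_2,J_3)$ and $(M,I_1,I_2,I_3)$ in the form
\begin{equation}\label{CRF}
I_1u_*J_1+I_2u_*J_2+I_3u_*J_3=u_*.
\end{equation}
Following Haydys~\cite{Ha} we call its solutions aholomorphic; they are also known as triholomorphic, quaternionic or Fueter maps. Haydys identified harmonic spinors of the nonlinear Dirac operator with twisted aholomorphic maps. He also proved a rigidity theorem: if $X$ is closed and four--dimensional and $M$ has an isometric circle action fixing $I_1$ and rotating $I_2,I_3$, then every aholomorphic map is antiholomorphic. His computation of the space of solutions from a K3--surface to $T^*\PP^n$ rests on this theorem.

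In general a solution need not be holomorphic for any pair of complex structures. Chen and Li~\cite{CL1} gave a criterion for holomorphicity and examples where it fails (see also~\cite{Pe}), and singular non--holomorphic solutions on $\R^4$ were constructed in~\cite{CL2,Fo}. Much of the later work concerns compactness~\cite{Wa,BT,Rz}. On a K3--surface one gets non--holomorphic solutions by taking products of holomorphic ones, but I know of no smooth example with an irreducible target in the literature.

The purpose of this paper is to find the exact range of the rigidity theorem. It holds, in any dimension of $X$ and without any symmetry, as soon as the three \kahler classes of $M$ are collinear. This half is elementary and close to the criterion of Chen and Li. The main result, Theorem~\ref{Main}, is the converse for toric \hK manifolds of any dimension, K3--surfaces, ALE spaces, and ALF spaces not of type $D_2$: \emph{all aholomorphic maps from K3--surfaces into such a target are holomorphic if and only if its \kahler classes are collinear.} For toric manifolds and ALE spaces the circle action of Haydys turns out to be necessary. One would like to have this equivalence for every complete simply connected target. Theorem~\ref{D2} disproves it, the counterexample being an ALF space of type $D_2$.

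The paper is organized as follows. Section~\ref{S2} contains the rigidity theorem. In Section~\ref{S3} we show that every \hK K3--surface is both the source and the target of a non--holomorphic aholomorphic diffeomorphism. In Section~\ref{S4} we build an aholomorphic map from two rational curves which meet and are holomorphic for different complex structures. The last section contains the classification and the counterexample.

\section{Aholomorphic maps and K\"ahler classes.}\label{S2}

\textbf{Algebraic preliminaries.} Let $(U,J_l)$ and $(V,I_l)$ be quaternionic Euclidean spaces with \kahler forms $\om_l^U=\langle J_l\cdot,\cdot\rangle$ and $\om_l^V=\langle I_l\cdot,\cdot\rangle$. The maps $A\mapsto -I_lAJ_l$ are commuting orthogonal involutions of $\Hom_\R(U,V)$ whose product is the identity. Their joint eigenspaces give an orthogonal decomposition
\[
A=\psi_0+I_1\psi_1+I_2\psi_2+I_3\psi_3,\qquad \psi_0,\dots,\psi_3\in\Hom_\HH(U,V).
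\]
Here $4\psi_0=A-\sum I_lAJ_l$, so that (\ref{CRF}) means $\psi_0(u_*)=0$, as in~\cite{Ha}. The map $A$ is $(J_1,I_1)$--antilinear if and only if $\psi_0=\psi_1=0$.

\begin{lemma}\label{Alg}
Put $p_{ij}(A)=\langle\om_i^U,A^*\om_j^V\rangle$. For a cyclic permutation $(i,j,k)$ of $(1,2,3)$ we have
\begin{gather*}
2p_{ii}=|\psi_0|^2+|\psi_i|^2-|\psi_j|^2-|\psi_k|^2,\\
p_{ij}=\langle\psi_i,\psi_j\rangle+\langle\psi_0,\psi_k\rangle,\qquad
p_{ji}=\langle\psi_i,\psi_j\rangle-\langle\psi_0,\psi_k\rangle .
\end{gather*}
In particular, $p_{22}+p_{33}=|\psi_0|^2-|\psi_1|^2$.
\end{lemma}

\begin{proof}
Summing over an orthonormal basis of $U$ we get $2p_{ij}=\sum_e\langle I_jAe,AJ_ie\rangle=-\langle I_jAJ_i,A\rangle$. Under the isometry $\Hom_\R(U,V)\cong\HH\otimes\Hom_\HH(U,V)$ the map $A\mapsto I_jAJ_i$ becomes $q\mapsto e_jqe_i$, where $e_1,e_2,e_3$ are the imaginary units. The formulae follow from the multiplication table.
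\end{proof}

\textbf{Rigidity.} All manifolds are connected. For a unit vector $a\in\R^3$ we write $I_a=\sum a_lI_l$, and similarly $J_a$ and $\om_a$. Equation~(\ref{CRF}) is unchanged if both triples of complex structures are rotated by the same element of $SO(3)$.

\begin{definition}
A map $X\to M$ is \textit{holomorphic} if it is $(J_a,I_b)$--holomorphic for some unit vectors $a,b$, and \textit{non--holomorphic} otherwise. Three cohomology classes are \textit{collinear} if they span a space of dimension at most one. An isometric circle action on $M$ is \textit{rotating} if it fixes some $I_a$ and rotates the plane of complex structures orthogonal to $I_a$ non--trivially.
\end{definition}

\begin{theorem}\label{Rigid}
Let $X$ be a closed \hK manifold of dimension $4k$, let $M$ be any \hK manifold and let $u:X\to M$ be aholomorphic. If $u^*[\om_b^M]=0$ for all $b\perp a$, then $u$ is $(J_a,I_a)$--antiholomorphic. In particular, if the \kahler classes of $M$ are collinear, there is one vector $a$ which serves for all $X$ and $u$.
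\end{theorem}

\begin{proof}
We may take $a=(1,0,0)$. By Lemma~\ref{Alg} and Stokes' theorem
\[
\|\psi_1(u_*)\|_{L^2}^2=-\frac1{(2k-1)!}\sum_{l=2,3}\int_X(\om_l^X)^{2k-1}\wedge u^*\om_l^M=0.\qedhere
\]
\end{proof}

A rotating action makes two of the \kahler forms exact by Cartan's formula, so Theorem~\ref{Rigid} contains the rigidity theorem of~\cite{Ha}. In the opposite direction we shall use the following observation.

\begin{lemma}\label{NonHol}
Let $X$ be a K3--surface. If the classes $u^*[\om^M_l]$ span a two--dimensional isotropic subspace of $H^2(X;\R)$, then $u$ is non--holomorphic.
\end{lemma}

\begin{proof}
If $u$ is $(J_a,I_b)$--holomorphic, the holomorphic symplectic form of $I_b$ pulls back to a constant multiple of that of $J_a$. The constant is zero by isotropy. Hence the classes $u^*[\om_l^M]$ are collinear.
\end{proof}

\section{Deformations of the identity map.}\label{S3}

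\textbf{Analytic preliminaries.} We describe \hK 4--manifolds by triples of 2--forms, as in~\cite{Do2,Fo}. Let $\sigma$ be a triple which is pointwise close to a \hK one. Write $\sigma_i\wedge\sigma_j=2Q_{ij}\vol$, where $\vol=\frac16\sum\sigma_l^2$. The triple $Q^{-1/2}\sigma$ defines a metric and almost complex structures $J_l(\sigma)$. Put $\mathcal Q(\sigma)=Q-1$, a trace--free symmetric matrix. If $\sigma$ is closed and $\mathcal Q(\sigma)=0$, then $\sigma$ is hyperK\"ahler~\cite[Lemma~6.8]{Hi}.

We work with Sobolev spaces $H^m$ for a fixed $m\ge6$. A \hK structure of class $H^m$ is real analytic in harmonic coordinates~\cite{DK}, and solutions of~(\ref{CRF}) of this class on a 4--manifold are smooth by ellipticity. We shall use this without further mention.

\begin{lemma}\label{G}
On a complete oriented 4--manifold of bounded geometry there is a linear operator $G$ from self--dual to closed 2--forms such that
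\[
(G\phi)^+=\phi,\qquad \|G\phi\|_{H^m}\le C\|\phi\|_{H^m}.
\]
The constant depends only on the local bounds for the geometry. If there are no non--zero closed self--dual $L^2$--forms, then $G\phi$ is exact.
\end{lemma}

\begin{proof}
The space $L^2(\Lambda^+)$ is the orthogonal sum of the closed forms in it and the closure of $d^+\Omega^1_c$. Let $G$ be the identity on the first summand and put $G(d^+\gamma)=d\gamma$. Since $\|d\gamma\|_{L^2}^2=2\|d^+\gamma\|^2_{L^2}$, this extends to an operator of $L^2$--norm at most $\sqrt2$. We have $dG\phi=0$ and $d^*G\phi=2d^*\phi$, so local elliptic estimates give the bound in $H^m$. Finally, an $L^2$--limit of exact forms is exact by Poincar\'e duality.
\end{proof}

At a \hK triple $\om$ the derivative $d\mathcal Q(\alpha)$ is the trace--free part of $(\alpha_i\wedge\om_j+\alpha_j\wedge\om_i)/2\vol$. It vanishes on anti--self--dual triples and has the right inverse
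\begin{equation}\label{RQ}
B\mapsto\alpha,\qquad \alpha_i=\tfrac12\,G\Bigl(\sum\nolimits_jB_{ij}\om_j\Bigr).
\end{equation}

\textbf{Aholomorphic diffeomorphisms.} The identity map from $(X,J_1,J_2,J_3)$ to $(X,-J_1,-J_2,J_3)$ is aholomorphic~\cite[\S6]{AF}. It is of course holomorphic, but most of its deformations are not.

\begin{theorem}\label{Diffeo}
Every \hK K3--surface admits a non--holomorphic aholomorphic diffeomorphism onto a \hK K3--surface, and also one from a \hK K3--surface.
\end{theorem}

\begin{proof}
Let $\om$ be the given triple on $X$. For a small closed triple $\alpha$ put $J'_l=J_l(\om+\alpha)$ and consider the equations
\begin{equation}\label{System}
\mathcal Q(\om+\alpha)=0,\qquad \psi_0\bigl(\mathrm{id}:(TX,J_l)\to(TX,-J_1',-J_2',J_3')\bigr)=0.
\end{equation}
We project the second equation to the rank 4 bundle in which it takes values for $\alpha=0$. For small $\alpha$ this does not change its zeros.

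Let us linearize the second equation. A variation $\alpha_i=\sum c_{ij}\om_j$ with symmetric $c$ does not change $J'_l$ to first order. Modulo such variations, $\alpha$ is induced by an endomorphism $h$ of $TX$, that is $\alpha_l=\langle(h^tJ_l+J_lh)\cdot,\cdot\rangle$. Write
\[
h=c_0+\tau_0+\sum\nolimits_l J_l(c_l+\tau_l)
\]
with scalars $c_l$ and anti--self--dual skew endomorphisms $\tau_l$. The linearization is the part of $h$ which commutes with $J_3$ and anticommutes with $J_1,J_2$, namely $J_3(c_3+\tau_3)$. Now $\alpha_3^-$ corresponds to $-2\tau_3$, and $\alpha_1\wedge\om_2-\alpha_2\wedge\om_1=-8c_3\vol$. Up to a bundle isomorphism the linearization of~(\ref{System}) is therefore
\[
\alpha\mapsto\bigl(d\mathcal Q(\alpha),\ \alpha_1\wedge\om_2-\alpha_2\wedge\om_1,\ \alpha_3^-\bigr).
\]

This map is onto. Indeed, Lemma~\ref{G} for the opposite orientation gives a closed $\alpha_3$ with prescribed $\alpha_3^-$. The remaining six equations then determine the six components of $\alpha_1^+$ and $\alpha_2^+$, and Lemma~\ref{G} applies again. The kernel contains $(\alpha_1,\alpha_2,0)$, where $\alpha_1,\alpha_2$ are any two linearly independent anti--self--dual harmonic forms. By the implicit function theorem there is a curve of solutions $\om(s)=\om+s(\alpha_1,\alpha_2,0)+O(s^2)$.

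If the identity map were holomorphic, the spans of $[\om_l]$ and of $[\om_l(s)]$ would have a plane in common, spanned by the real and imaginary parts of a holomorphic 2--form. But for small $s\ne0$ the second span has rank at least two modulo the first one, so they share at most a line.

If we vary the source instead of the target, the linearization of the second equation only changes sign. This proves the second claim.
\end{proof}

\section{Aholomorphic maps from rational curves.}\label{S4}

In this section $M$ is any \hK manifold of dimension $4n$.

\begin{definition}
A non--constant holomorphic map $\fee:\PP^1\to(M,I_a)$ is \textit{semiregular} if $h^1(\fee^*TM)=1$. We denote by $V_\fee\subset T_{\fee(\infty)}M$ the space of values at $\infty$ of holomorphic sections of $\fee^*TM$.
\end{definition}

For an embedding into a 4--manifold $\fee^*TM\cong\OO(2)\oplus\OO(-2)$. Thus $\fee$ is semiregular and $V_\fee$ is the tangent plane of the curve.

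\begin{theorem}\label{Glue}
Let $a_+,a_-$ be linearly independent unit vectors and let $\fee_\pm:\PP^1\to(M,I_{a_\pm})$ be semiregular, of areas $\kappa_\pm$. Assume that either
\begin{itemize}
\item[(a)] $\fee_+(\infty)=\fee_-(\infty)=p$ and $V_{\fee_+}+V_{\fee_-}=T_pM$, or
\item[(b)] $\dim M=4$ and $\fee_\pm$ are embeddings with non--zero intersection number.
\end{itemize}
Then there are a \hK K3--surface $X$ and an aholomorphic map $u:X\to M$ with
\begin{equation}\label{Class}
u^*[\om_l^M]=-\kappa_+(a_+)_l\,f_+-\kappa_-(a_-)_l\,f_-,
\end{equation}
where $f_+,f_-\in H^2(X;\mathbb Z)$ span an isotropic plane. In particular, $u$ is non--holomorphic.
\end{theorem}

The surface $X$ will consist of two halves joined by a long neck. Each half has an elliptic fibration, holomorphic for its own complex structure, and is mapped to the corresponding curve. That doubling an ALH space gives a K3--surface is due to Chen and Chen~\cite{CC3}, who credit the idea to Donaldson. The use of different complex structures on the two halves is reminiscent of~\cite{Ko}, and the linear patching follows the pattern of~\cite[Ch.~3]{Do1}. The point specific to our problem is that each half has a two--dimensional obstruction space, which is removed by varying the metric of $X$.

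\medskip

\textbf{The linearized equation.} Let $\sigma$ be a triple as in Section~\ref{S3} and let $v$ be a map into $M$. For a small triple $\alpha$ and a small section $\xi$ of $v^*TM$ take the component $\psi_0$ of the differential of $\exp_v\xi$ with respect to $J_l(\sigma+\alpha)$. Carry it back to $v^*TM$ by parallel transport and project it to the homomorphisms which are quaternion--linear for $\sigma$. The result $\mathcal F(\alpha,\xi)$ vanishes exactly when $\exp_v\xi$ is aholomorphic for $\sigma+\alpha$. Its derivative at the origin is $Z\alpha+D\xi$, where $Z$ has order zero and $D\xi=\psi_0(\nabla\xi)$.

Suppose that $\sigma=\om$ is hyperK\"ahler, $v$ is aholomorphic and $\alpha$ is anti--self--dual. Differentiating the identity $p_{ij}-p_{ji}=2\langle\psi_0,\psi_k\rangle$ of Lemma~\ref{Alg} we obtain
\begin{equation}\label{Key}
\begin{aligned}
2\langle Z\alpha+D\xi,\psi_k(v_*)\rangle\,\vol={}&\alpha_i\wedge v^*\om_j^M-\alpha_j\wedge v^*\om_i^M\\
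&+d\bigl(\om_i\wedge\om_j^M(\xi,v_*\cdot)-\om_j\wedge\om_i^M(\xi,v_*\cdot)\bigr).
\end{aligned}
\end{equation}

\textbf{Cylindrical ends.} Let $\Lambda^*\subset\R^3$ be the lattice generated by $a_+$, $a_-$ and $a_+\times a_-$. Let $\Lambda$ be its dual and $\mathbb T=\R^3/2\pi\Lambda$. The cylinder $\R\times\mathbb T$ carries the flat triple $\om_i^\infty=dt\wedge d\theta_i+d\theta_j\wedge d\theta_k$. For every flat 3--torus there is a complete simply connected \hK 4--manifold $Y$ with a single end $[0,\infty)\times\mathbb T$ on which
\[
\om^Y-\om^\infty=O(e^{-\delta t}),\qquad\delta>0;
\]
see~\cite{BM} and~\cite[Theorem~1.5]{CC3}. Such estimates always include all derivatives. We take $\delta$ smaller than the length of every non--zero vector of $\Lambda^*$, and decrease it when necessary. Extend $t$ to $Y$ as a function which is negative off the end and put $H^m_\mu=e^{\mu t}H^m$.

We use the following facts from~\cite{LM} about the Laplacian and about Dirac operators on $Y$ which are exponentially asymptotic to the flat ones. They are Fredholm on the spaces of weight $\mu$ unless $\mu$ is critical, that is $|\mu|=|\lambda|$ for some $\lambda\in\Lambda^*$. The cokernel is dual to the kernel of the adjoint in weight $-\mu$. If the right hand side has weight below a critical value and the solution has weight just above it, then the solution equals a solution of the flat equation with this critical rate plus a term of smaller weight.

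\begin{lemma}\label{Fibration}
For $a=a_\pm$ there is a proper $J_a$--holomorphic function $z:Y\to\C$ with connected fibres such that $z=e^{t+ia\cdot\theta}(1+O(e^{-\delta t}))$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the parallel $(2,0)$--form of $J_a$. Consider the Dirac operator $P(f,g)=\bar\partial f+\bar\partial^*(g\bar\Omega)$. If $P(f,g)=0$, both functions are harmonic. An exponentially decaying element of $\ker P^*$ is a harmonic 1--form, which vanishes by Bochner's formula. So $P$ is onto for non--critical $\mu>0$. Consequently every solution of the flat equation with rate $\nu>0$ is the leading term of an element of $\ker P$. Applying this to $(e^{t+ia\cdot\theta},0)$ we get $(f,g)\in\ker P$ such that $f-e^{t+ia\cdot\theta}$ and $g$ have rate less than 1.

Suppose that $g$ has leading rate $\nu\in(0,1)$. Its leading term is a combination of the functions $h_\lambda=e^{|\lambda|t+i\lambda\cdot\theta}$ with $|\lambda|=\nu$. The covector $|\lambda|dt+i\lambda\cdot d\theta$ is null, so the flat equation has a non--zero solution $(c_1h_\lambda,c_2h_\lambda)$. If $c_2=0$, then $h_\lambda$ is holomorphic and $\lambda$ is a multiple of $a$. This is impossible, since $a$ is primitive and $0<|\lambda|<1$. Hence we can remove the leading term of $g$ by subtracting an element of $\ker P$ of rate $\nu$.

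After finitely many steps $g=c+c't+o(1)$. Then $c'=0$ by Stokes' theorem and $g$ is constant by the maximum principle. Thus $z=f$ is holomorphic, and it is proper by its asymptotics. Its fibres over large values are small perturbations of the connected tori $\{e^{t+ia\cdot\theta}=\mathrm{const}\}$. By the Stein factorization all fibres are connected.
\end{proof}

Let $\fee=\fee_\pm$ with $\fee(\infty)=p$, and rotate the frames so that $a=(1,0,0)$. The map $u=\fee\circ\bar z:Y\to M$ is antiholomorphic, hence aholomorphic, and $u=p+O(e^{-t})$. We trivialize $TM$ near $p$ by radial parallel transport, and identify quaternion--linear maps on the end with their values on $\partial_t$. Then $D$ is asymptotic to
\[
D_\infty=\tfrac14\bigl(\partial_t-\textstyle\sum I_l\,\partial/\partial\theta_l\bigr).
\]
We have $u^*\om_2^M=u^*\om_3^M=0$. By Lemma~\ref{Alg} the components $\psi_2,\psi_3$ of $u_*$ are pointwise orthogonal and of equal length. So they are linearly independent, and they are $O(e^{-t})$.

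\begin{proposition}\label{Half}
Let $0<\eps<\delta/2$. The elements of $\ker D$ in $H^{m+1}_\eps$ have the form $v+O(e^{-t})$, and their limits $v$ fill $V_\fee$. If $\eta\in H^m_{-\eps}$ is $L^2$--orthogonal to $\psi_2$ and $\psi_3$, then $\eta=D\xi$, where $\xi=v+\xi^0$ far out on the end, $v\in T_pM$, and
\[
\|\xi\|_{H^{m+1}_\eps}+|v|+\|\xi^0\|_{H^{m+1}_{-\eps}}\le C\|\eta\|_{H^m_{-\eps}}.
\]
\end{proposition}

\begin{proof}
Let $D\xi=0$ with $\xi\in H^{m+1}_\eps$. Then $\xi$ tends to a constant and $\nabla\xi$ decays exponentially. The curvature $R$ of $u^*TM$ has type $(1,1)$, so $R\wedge\om_l^Y=0$ for $l=2,3$. Wedge the identity
\[
d\bigl(\om_l^M(\xi,\nabla\xi)\bigr)=2(\nabla\xi)^*\om_l^M+\om_l^M(\xi,R\xi)
\]
with $\om_l^Y$ and integrate. This gives $\int(p_{22}+p_{33})(\nabla\xi)\,\vol=0$, and $\psi_1(\nabla\xi)=0$ by Lemma~\ref{Alg}. Thus $\xi$ is a bounded holomorphic section of $\bar z^*\fee^*TM$ over $(Y,-J_1)$. It is constant on the fibres of $z$, and so it comes from a holomorphic section of $\fee^*TM$ over $\C$, which extends across $\infty$. Conversely, such sections pull back to $\ker D$. Hence $\ker D\cong H^0(\fee^*TM)$, and by Riemann--Roch its real dimension is $4n+2$.

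For a constant map the same argument gives a kernel of dimension $4n$. In that case $D^*$ is a sum of $n$ copies of $d^*\oplus d^+$ on 1--forms, which has no decaying kernel by Bochner's formula. So the index in weight $\eps$ is $4n$. Every $Sp(n)$--bundle over $\PP^1$ is trivial. Therefore $D$ differs from the operator of a constant map by a decaying term of order zero and also has index $4n$.

It follows that the cokernel of $D$ is two--dimensional. By~(\ref{Key}) the image of $D$ is orthogonal to $\psi_2$ and $\psi_3$, so these are the only conditions for solvability. The form of $\xi$ and the estimate follow by crossing the critical weight 0.
\end{proof}

\textbf{The long neck.} From now on $\fee_+(\infty)=\fee_-(\infty)=p$. Take two copies $Y_\pm$ of $Y$, with coordinates $t_\pm$ and maps $u_\pm=\fee_\pm\circ\bar z_\pm$. Join the sets $\{t_\pm<2T\}$ along $(0,2T)\times\mathbb T$ by the map $(t,\theta)\mapsto(2T-t,-\theta)$, which preserves $\om^\infty$. The result $X_T$ is closed and simply connected. Hence any \hK structure makes it a K3--surface.

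Let $\chi_++\chi_-=1$ be a partition of unity with $\chi_\pm=1$ for $t_\pm\le T-1$. On the ends $\om^{Y_\pm}=\om^\infty+db_\pm$ with $b_\pm=O(e^{-\delta t_\pm})$. On the neck put
\[
\om_T=\om^\infty+d(\chi_+b_++\chi_-b_-),\qquad u_T=\chi_+u_++\chi_-u_-,
\]
where the second formula is used near $t_\pm=T$, in normal coordinates at $p$. For $t_\pm\le T-1$ these data equal $(\om^{Y_\pm},u_\pm)$. The metrics of $\om_T$ have uniformly bounded geometry. Below $T$ is large and constants $C$ do not depend on $T$.

Let $F_\pm$ be a regular fibre of $z_\pm$. It is homologous to a torus $\{a_\pm\cdot\theta=0\}$ in a slice of the neck. Denote by $f_\pm$ the Poincar\'e dual classes. Since the tori can be put in different slices, $f_\pm^2=f_+f_-=0$. The map $u_T$ satisfies~(\ref{Class}), as one sees by deforming $\fee_\pm$ to maps which are constant near $\infty$. The next lemma shows in particular that $f_+,f_-$ are linearly independent.

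\begin{lemma}\label{Periods}
For any $s_\pm\in\R$ there is a closed anti--self--dual form $\alpha$ on $X_T$, linear in $s_\pm$, with $\int_{F_\pm}\alpha=s_\pm$ and $\|\alpha\|_{H^m}\le CT^{1/2}(|s_+|+|s_-|)$.
\end{lemma}

\begin{proof}
Choose a constant anti--self--dual form on the flat cylinder with periods $s_\pm$. It extends to a closed form $\beta$ on $X_T$, because $H_1(Y)=0$ implies that $H^2(Y)\to H^2(\mathbb T)$ is onto. The metric converges exponentially along the neck, so $\|\beta^+\|_{H^m}\le C|s|$, while $\|\beta\|_{H^m}\le CT^{1/2}|s|$. The form $\beta-G\beta^+$ is closed and anti--self--dual. Averaging over all translates of the two tori in the neck we get
\[
\Bigl|\int_{F_\pm}G\beta^+\Bigr|\le CT^{-1/2}\|G\beta^+\|_{L^2}\le CT^{-1/2}|s|.
\]
So the periods of $\beta-G\beta^+$ depend on $s$ by a linear map close to the identity, which we invert.
\end{proof}

Let $N$ be a complement of $V_{\fee_+}+V_{\fee_-}$ in $T_pM$. For a closed triple $\alpha\in H^m$, a section $\xi\in H^{m+1}(u_T^*TM)$ and $\nu\in N$ put
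\[
\Phi(\alpha,\xi,\nu)=\bigl(\mathcal Q(\om_T+\alpha),\ \mathcal F(\alpha,\xi)-D_\infty(\chi_+\nu)\bigr)\in H^m,
\]
where $\mathcal F$ is taken at $(\om_T,u_T)$. The term $D_\infty(\chi_+\nu)$ is supported in $|t_+-T|\le1$. We have to find a small zero of $\Phi$ with $\nu=0$. By construction $\|\Phi(0)\|\le Ce^{-\delta T}$. Since $H^m$ is an algebra with uniform constants, on a ball of fixed radius
\begin{equation}\label{Quadratic}
\|d\Phi(y)-d\Phi(0)\|\le C\|y\|.
\end{equation}

\begin{proposition}\label{Inverse}
Let $0<\eps<\delta/4$. For large $T$ the operator $d\Phi(0)$ has a right inverse of norm at most $e^{2\eps T}$.
\end{proposition}

\begin{proof}
Let $(B,\eta)$ have norm 1. Define $\alpha^0$ by~(\ref{RQ}) with $\om=\om_T$. Then $\|\alpha^0\|\le C$ and $d\mathcal Q(\alpha^0)=B+O(e^{-\delta T})$. We are free to add a closed anti--self--dual triple $\alpha^1$, and we use it to remove the obstructions.

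Rotate the frames so that $a_+=(1,0,0)$. Then $u_+^*\om_1^M=-z_+^*\tau$, where $\tau$ is a 2--form on $\PP^1$ with integral $\kappa_+$. Apply~(\ref{Key}) on the set $\{|z_+|\le e^{T-2}\}$ and integrate over the fibres of $z_+$. Since $\psi_k=O(e^{-t})$, we get
\begin{align*}
2\langle\chi_+Z\alpha^1,\psi_3\rangle_{L^2(Y_+)}&=\kappa_+\int_{F_+}\alpha^1_2+O(e^{-T}\|\alpha^1\|),\\
2\langle\chi_+Z\alpha^1,\psi_2\rangle_{L^2(Y_+)}&=-\kappa_+\int_{F_+}\alpha^1_3+O(e^{-T}\|\alpha^1\|).
\end{align*}
The same formulae hold on $Y_-$ in a frame adapted to $a_-$. By Lemma~\ref{Periods} the four periods on the right can be prescribed at will. Hence there is $\alpha^1$ of norm at most $CT^{1/2}$ such that for $\eta'=\eta-Z(\alpha^0+\alpha^1)$ both sections $\chi_\pm\eta'$ satisfy the hypothesis of Proposition~\ref{Half} on $Y_\pm$.

Solve $D\xi_\pm=\chi_\pm\eta'$ on $Y_\pm$, with $\xi_\pm=v_\pm+\xi_\pm^0$. The norms in Proposition~\ref{Half} are bounded by $K=CT^{1/2}e^{\eps T}$. Adding elements of the kernels we arrange that $\nu=v_+-v_-$ lies in $N$. Let $\gamma_\pm$ be cut--off functions equal to 1 for $t_\pm\le 3T/2-1$ and to 0 for $t_\pm\ge3T/2$. Define $\xi=\xi_\pm$ for $t_\pm\le T/2$, and on the rest of the neck
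\[
\xi=\chi_+v_++\chi_-v_-+\gamma_+\xi_+^0+\gamma_-\xi_-^0.
\]
For $t_\pm\le T/2$ we have $D\xi=\eta'$. On the rest of the neck the operators of $X_T$ and $Y_\pm$ differ from $D_\infty$ by $O(e^{-\delta T/2})$, and
\[
D_\infty\xi=D_\infty(\chi_+\nu)+\sum\nolimits_\pm\bigl(\gamma_\pm D_\infty\xi_\pm+[D_\infty,\gamma_\pm]\xi_\pm^0\bigr).
\]
As $\gamma_\pm\chi_\pm=\chi_\pm$, it follows that
\[
\|D\xi-D_\infty(\chi_+\nu)-\eta'\|_{H^m}\le CK\bigl(T^{1/2}e^{-\delta T/2}+e^{-3\eps T/2}\bigr),
\]
which tends to zero. All choices can be made linearly. Thus $(B,\eta)\mapsto(\alpha^0+\alpha^1,\xi,\nu)$ is an approximate right inverse of norm at most $CTe^{\eps T}$, and a Neumann series makes it exact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Glue}]
Let $S$ be the right inverse just constructed. Suppose that
\begin{equation}\label{Start}
\|y_0\|\le e^{-5\eps T/2},\qquad\|\Phi(y_0)\|\le e^{-5\eps T}.
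\end{equation}
By~(\ref{Quadratic}) the map $\eta\mapsto\eta-\Phi(y_0+S\eta)$ is a contraction of the ball of radius $2e^{-5\eps T}$, with constant at most $1/2$. Hence $\Phi$ has a zero $y$, depending continuously on $y_0$, such that
\begin{equation}\label{Newton}
\|y-y_0\|\le2e^{2\eps T}\|\Phi(y_0)\|.
\end{equation}
If the $N$--component of $y$ vanishes, we get a \hK structure on $X_T$ and an aholomorphic map homotopic to $u_T$. This map is non--holomorphic by Lemma~\ref{NonHol}. In case (a) we have $N=0$, and it suffices to take $\eps<\delta/6$ and $y_0=0$.

In case (b) let $C_\pm$ be the two curves. If they meet transversally somewhere, (a) applies after a reparametrization. Assume they do not. A real plane cannot be complex for both $I_{a_+}$ and $I_{a_-}$, so at every common point $p$ the tangent planes meet in a line and $\dim N=1$. In normal coordinates at $p$, the pairs $(q_+,q_-)\in C_+\times C_-$ near $(p,p)$ with $q_+-q_-\in N$ form a real analytic curve $x\mapsto(q_+(x),q_-(x))$. Put $\nu(x)=q_+(x)-q_-(x)\in N\cong\R$. Either $\nu\equiv0$, or
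\[
\nu(x)=cx^\ell+O(x^{\ell+1}),\qquad c\ne0.
\]
Thus $C_+\cap C_-$ consists of finitely many points and of circles of clean intersection. Along such a circle the line bundle $TM/(TC_++TC_-)$ is orientable, and pushing $C_+$ along a non--vanishing section removes the circle. A point with even $\ell$ has local intersection number zero. Since $C_+\cdot C_-\neq0$, we can choose $p$ with odd $\ell$, and we parametrize the curves so that $\fee_\pm(\infty)=p$.

Compose $\fee_\pm$ with automorphisms of $\PP^1$, smooth in $x$ and trivial at $x=0$, to get maps $\fee^x_\pm$ with $\fee_\pm^x(\infty)=q_\pm(x)$. Form $u_T^x$ from them by the same formula as $u_T$. Write $u_T^x=\exp_{u_T}\xi^x$ and $y_0(x)=(0,\xi^x,\nu(x))$. Then $\|y_0(x)\|\le CT^{1/2}|x|$. The section $\Phi(y_0(x))$ is supported in $|t_+-T|\le1$, where $u_T^x=q_-(x)+\chi_+\nu(x)+O(e^{-T})$. There the parallel transport differs from the identity by $O(|x|+e^{-T})$, and so
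\[
\|\Phi(y_0(x))\|\le C\bigl(|x|^{\ell+1}+e^{-\delta T}\bigr).
\]
Choose $\eps<\delta/(3\ell+3)$ and put $\rho=e^{-3\eps T}$. For $|x|\le\rho$ the conditions~(\ref{Start}) hold. By~(\ref{Newton}) the $N$--component of the resulting zero of $\Phi$ is
\[
\nu(x)+O(e^{2\eps T}\rho^{\ell+1})=cx^\ell+o(\rho^\ell).
\]
It is continuous in $x$ and has opposite signs at $x=\pm\rho$. Hence it vanishes for some $x$.
\end{proof}

\section{Rigid targets.}\label{S5}

By a \textit{toric} \hK manifold we mean a \hK quotient of a flat quaternionic space by a subtorus $K$ of the standard torus, acting freely on the level set of the moment map~\cite{BD}.

\begin{theorem}\label{Main}
Let $M$ be a toric \hK manifold, a K3--surface, an ALE space, or an ALF space not of type $D_2$. The following are equivalent.
\begin{itemize}
\item[(i)] The \kahler classes of $M$ are collinear.
\item[(ii)] There is a unit vector $a$ such that every aholomorphic map from a closed \hK manifold into $M$ is $(J_a,I_a)$--antiholomorphic.
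\item[(iii)] Every aholomorphic map from a \hK K3--surface into $M$ is holomorphic.
\end{itemize}
If $M$ is toric or ALE, they are also equivalent to
\begin{itemize}
\item[(iv)] $M$ has a rotating circle action.
\end{itemize}
\end{theorem}

\begin{proof}
The implications (iv)$\Rightarrow$(i)$\Rightarrow$(ii)$\Rightarrow$(iii) hold for every $M$ by Section~\ref{S2}. For a K3--surface (iii) fails by Theorem~\ref{Diffeo}, and so do (i) and (ii).

\smallskip
\textit{ALE and ALF spaces.} If $b_2(M)\le1$, then (i) holds trivially. Otherwise $M$ is ALE, or ALF of type $A_k$ with $k\ge2$ or $D_k$ with $k\ge3$. We use the classification of these spaces in~\cite{Kr} and~\cite[\S\S2,\,7]{CC2}. The group $H_2(M;\mathbb Z)$ is the root lattice of a connected Dynkin diagram. For every $a$ the holomorphic symplectic surface $(M,I_a)$ is the minimal resolution of a fibre of the semiuniversal deformation of the corresponding Kleinian singularity. In particular, every root $c$ has a non--zero period vector $\zeta(c)=\int_c\om^M\in\R^3$, and $c$ is a sum of smooth rational curves which are holomorphic for $I_a$, $a=\zeta(c)/|\zeta(c)|$.

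If (i) fails, the period vectors of the simple roots are not all parallel. Since the diagram is connected, there are simple roots $c,c'$ with $c\cdot c'\ne0$ and non--parallel periods. Some curve in $c$ and some curve in $c'$ then have non--zero intersection number. By Theorem~\ref{Glue}(b), condition (iii) fails.

If $M$ is ALE and (i) holds, then after a rotation $M$ is Kronheimer's quotient of a flat space at a level of the form $(\zeta_1,0,0)$. Multiplication by unit complex scalars preserves this level set and descends to a rotating action.

\smallskip
\textit{Toric manifolds.} Let $k=\dim K$ and let $\mu:\HH\to\R^3$ be the moment map of the standard circle action. It is onto and vanishes only at 0. If $k$ of the coordinates have linearly independent weights, the level set contains a point supported on these coordinates. Since the action is free, these $k$ coordinates of the point are non--zero and their weights form a basis of the weight lattice. We can therefore write $K=(S^1)^k$ and the level set in $\HH^k\times\HH^n$ as
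\[
\mu(q_j)+\sum_{i=1}^nb_{ij}\,\mu(r_i)=\zeta_j,\qquad j=1,\dots,k,
\]
with $\zeta_j\ne0$ and $b_{ij}\in\{0,\pm1\}$. An index $j$ with $b_{ij}=0$ for all $i$ does not affect the quotient, and we discard it. Let $p\in M$ be the point $r=0$. The $r_i$ identify $T_pM$ with $\HH^n$.

If all $\zeta_j$ are parallel, multiplication by complex scalars gives (iv) as before. Otherwise choose two indices $j_\pm$ with non--parallel $\zeta_{j_\pm}$, each of minimal length among the vectors $\zeta_l$ parallel to it. We show that Theorem~\ref{Glue}(a) applies.

Let $j=j_\pm$ and rotate so that $\zeta_j=(|\zeta_j|,0,0)$. Write $q_l=(z_l,w_l)$ with $\mu(q_l)=(\frac12(|z_l|^2-|w_l|^2),z_lw_l)$. Let $\Sigma=\{i:b_{ij}\ne0\}$ and $s=|\Sigma|$. For $i\in\Sigma$ write $r_i=(x_i,y_i)$ so that $b_{ij}\mu(r_i)$ is given by the same formula. Fix $i_0\in\Sigma$. The points at which $w_j$ and all $r$--coordinates except $x_{i_0}$ vanish form a sphere $C\subset M$ through $p$, given by $|z_j|^2+|x_{i_0}|^2=2|\zeta_j|$.

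For $l\ne j$ the vector $\mu(q_l)$ moves on $C$ along a segment which starts at $\zeta_l$, is parallel to $\zeta_j$ and has length 0 or $|\zeta_j|$. This segment avoids the origin. Indeed, by minimality it could reach the origin only at the point where $q_j=0$, and there at most $k-1$ coordinates would be non--zero, which contradicts freeness. Hence one of $z_l,w_l$ has no zeros on $C$.

Now regard $(M,I_1)$ as a complex symplectic quotient~\cite{HKLR}. Near $C$ we use the $l$-th factor of $(\C^*)^k$ to make the non--vanishing coordinate constant, and the $l$-th complex moment equation to eliminate the other one. What remains is the equation $z_jw_j+\sum_{i\in\Sigma}x_iy_i=0$ modulo $\C^*$. So a neighbourhood of $C$ is biholomorphic to a neighbourhood of a line in the zero section of $T^*\PP^s\times\C^{2(n-s)}$, and
\[
TM|_C\cong\OO(2)\oplus\OO(1)^{s-1}\oplus\OO^{2(n-s)}\oplus\OO(-1)^{s-1}\oplus\OO(-2).
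\]
Thus $C$ is semiregular, and the values of holomorphic sections at $p$ form the subspace $\{y_i=0,\ i\in\Sigma\}$ of $\HH^n$. Its $i$-th summand is all of $\HH$ for $i\notin\Sigma$, and the real plane $\mu^{-1}(\R_{\ge0}\,b_{ij}\zeta_j)$ for $i\in\Sigma$. Two such planes over non--parallel rays meet only at 0 and so span $\HH$. Hence the subspaces for $j_+$ and $j_-$ span $T_pM$, and (iii) fails. This proves (iii)$\Rightarrow$(iv).
\end{proof}

\begin{example}
For $T^*\PP^n$ we have $k=1$, and we recover the case treated in~\cite{Ha}. A Gibbons--Hawking ALE or ALF space satisfies (iii) exactly when its centres lie on a line. Three centres in general position already give a target of a non--holomorphic aholomorphic map from a K3--surface.
\end{example}

\textbf{The exceptional case.} The Dynkin diagram $D_2$ is disconnected. The next theorem shows that the exception in Theorem~\ref{Main} is real, so that no converse of Theorem~\ref{Rigid} holds for all complete simply connected targets.

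\begin{theorem}\label{D2}
There is an ALF space $M$ of type $D_2$ whose \kahler classes are not collinear, and such that every aholomorphic map from a closed \hK manifold into $M$ is $(J_a,I_a)$--antiholomorphic for some $a$.
\end{theorem}

\begin{proof}
The orbifold $(\R^3\times S^1)/\pm1$ is contractible and has two singular points. Its minimal resolution $M$ is simply connected, and $H_2(M;\R)$ is spanned by the exceptional curves $E_1,E_2$. Biquard and Minerbe~\cite[\S2.2]{BM} construct ALF \hK structures on $M$, asymptotic to the flat one, for which both curves are $I_1$--holomorphic. As the curves shrink, these structures converge to the flat one on compact subsets of the regular part. Let $U_1,U_2\subset M$ be the preimages of disjoint closed balls about the singular points, rescaled to have radius 10. Fix one of these structures which is sufficiently $C^1$--close to the flat one on the two collars $\{1\le r\le10\}/\pm1$.

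We first make the classes non--collinear. Let $\eta$ be a closed compactly supported form with periods 1 on $E_1$ and 0 on $E_2$. There are no closed self--dual $L^2$--forms on $M$, since their coefficients would be harmonic $L^2$--functions. By Lemma~\ref{G} the closed anti--self--dual form $\eta-G\eta^+$ has the same periods as $\eta$. By~(\ref{RQ}) and the implicit function theorem there is a curve of \hK triples $\om+s(0,\eta-G\eta^+,0)+O(s^2)$, the perturbation being small in $H^m$. For small $s\ne0$ the period vectors of $E_1$ and $E_2$ are not parallel. The new metric is complete, with cubic volume growth and curvature in $L^2$. Hence it is ALF~\cite{SZ}, and its type is $D_2$ by the topology of $M$. From now on $\om$ denotes this triple. It is still close to the flat one on the collars.

For a triple $\beta$ of 2--forms on $M$ and a linear map $A:T_xX\to T_yM$ with $\psi_0(A)=0$ put
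\[
q_\beta(A)=-\sum\nolimits_l\langle\om_l^X,A^*\beta_l\rangle .
\]
By Lemma~\ref{Alg}, $q_\om(A)=\frac12|A|^2$. We shall construct an exact triple $\beta$ with $q_\beta\ge0$ which equals $\om$ outside $U_1\cup U_2$.

Fix $i$ and rotate the frames so that $\om_2$ and $\om_3$ vanish on the class of $E_i$. They are then exact on $U_i$, and there we put $\beta_2=\om_2$, $\beta_3=\om_3$. Suppose that $\beta_1$ has type $(1,1)$ for $I_1$, with Hermitian form $h$. Write $A=A'+A''$, where $A'=I_1\psi_1$ is complex linear and $A''$ is antilinear. By Lemma~\ref{Alg}
\[
q_\beta(A)=|A'|^2-\tfrac12|A'|_h^2+\tfrac12|A''|_h^2,
\]
which is non--negative if $0\le h\le2g$.

Let $\rho=r^2/4$, so that $dd^c\rho=\om_1$ for the flat structure. Choose a non--decreasing function $f(\rho)$ which vanishes near $r=1$, equals 1 for $r\ge9$ and satisfies $\rho f'\le1/4$. This is possible because $\log81>4$. On $1\le r\le9$ put
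\[
\beta_1=d(f\,d^c\rho)=f\,dd^c\rho+f'd\rho\wedge d^c\rho,
\]
with $d^c$ taken with respect to the actual complex structure $I_1$, and extend $\beta_1$ by zero to the inner part of $U_i$. This form has type $(1,1)$, and it is semipositive because $dd^c\rho$ is close to $\om_1$. For the flat structure its eigenvalues would be $f$ and $f+\rho f'$, which are at most $5/4$. Hence $0\le h\le2g$.

The shell $9\le r\le10$ has no real second cohomology. So there $\om_1-dd^c\rho=d\gamma$ with $\gamma$ and $d\gamma$ uniformly small. Put $\beta_1=dd^c\rho+d(\chi\gamma)$, where $\chi$ increases from 0 to 1 across the shell. Here $\beta$ is close to $\om$, so that $q_\beta(A)\ge\frac14|A|^2$.

The resulting triple $\beta$ is closed, equals $\om$ outside $U_1\cup U_2$ and is exact on each $U_i$. Since $E_1,E_2$ span $H_2(M;\R)$, it is exact on $M$.

Now let $X$ be closed and $u:X\to M$ aholomorphic. By Stokes' theorem $\int_Xq_\beta(u_*)\,\vol=0$. The integrand is non--negative, so $u_*$ vanishes on the open set $u^{-1}(M\setminus(U_1\cup U_2))$. If this set is non--empty, a level set of $u$ is open and closed, and $u$ is constant. Otherwise $u(X)$ lies in one of the $U_i$. The \kahler classes of $U_i$ are collinear, and Theorem~\ref{Rigid} applies.
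\end{proof}

\begin{remark}
In Theorem~\ref{Glue} the metric on the K3--surface is constructed together with the map. I do not know whether, for a fixed target, non--holomorphic solutions exist for an open set of metrics on the source. Theorem~\ref{Main} also leaves open the remaining gravitational instantons and quiver varieties in general. For these, Theorem~\ref{Glue} applies whenever a suitable pair of rational curves can be found.
\end{remark}

\end{document}
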